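\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\normal}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{Lifting relations via line decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linton proved that if $G$ is right orderable, then every algebraic $\Z G$-complex with lower trapezoidal second differential is realised, up to dimension two, by a simply connected $G$-CW-complex. In particular, a right orderable group with cyclic relation module is a one-relator group. We give a short proof that needs only van Kampen's theorem and cellular homology. The theory of one-relator products is replaced by an elementary criterion for a complex with trivial first homology to be simply connected.
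\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $A_*$ be a chain complex of free $\Z G$-modules with chosen bases $B_n\subset A_n$. Wall \cite{Wa66} asked when $A_*$ is \emph{realisable}, that is, isomorphic to the cellular chain complex of a simply connected free $G$-CW-complex by an isomorphism under which the basis elements correspond to orbit representatives of cells. He reduced the question to the truncation
\[
A_2\xrightarrow{\ d_2\ }A_1\xrightarrow{\ d_1\ }A_0,
\]
and $A_*$ is called \emph{admissible} when this truncation is realisable.

An admissible complex is necessarily \emph{algebraic}: it has $H_0(A_*)=\Z$ and $H_1(A_*)=0$, and $d_1$ takes each element of $B_1$ to a difference of two elements of $G\cdot B_0$. The converse fails, as was shown by Dunwoody \cite{Du72} and, in a different way, by Bestvina--Brady \cite{BB97}. Linton found a large class of complexes for which it holds. Consider a matrix $(m_{ij})$ whose rows and columns are indexed by finite or infinite initial segments of $\{1,2,\ldots\}$. It is \emph{lower trapezoidal} if each row $i$ has a last non-zero entry $m_{ij_i}$ and $j_1<j_2<\cdots$. Matrices act from the right, so the rows of the matrix of $d_2$ are the images of the elements of $B_2$. The purpose of this article is to give a short proof of the following result, \cite[Theorem 1.2]{Li24}.

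\begin{theorem}[Linton]
\label{main}
Over a right orderable group $G$, every algebraic $\Z G$-complex in which $d_2$ has a lower trapezoidal matrix with respect to the chosen bases is admissible.
\end{theorem}

The difficulty is to show that the natural candidate for a realisation, which has trivial first homology by construction, is simply connected. In \cite[Sections 3--5]{Li24} this is done by combining Howie's theorems on one-relator products of locally indicable groups \cite{Ho81,Ho82} with a Magnus-type hierarchy for such products, and then following a perfect normal subgroup down the hierarchy with Bass--Serre theory. We replace all of this with one statement, which involves no group action and whose proof takes less than a page.

A \emph{line decomposition} of a $2$-complex $X$ is a family of subcomplexes $(X_t)_{t\in T}$, indexed by a totally ordered set, such that
\[
X=\bigcup_{t\in T}X_t\qquad\text{and}\qquad X_r\cap X_t\subset X_s\quad\text{whenever } r\leqslant s\leqslant t.
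\]
Equivalently, each cell lies in $X_t$ for a non-empty interval of indices $t$. We borrow the term from graph theory \cite{NSS25}. Call a complex \emph{componentwise simply connected} if all of its components are simply connected.

\begin{theorem}
\label{line}
Suppose that a $2$-complex $X$ has a line decomposition into componentwise simply connected subcomplexes. If $H_1(X,R)=0$ for some non-zero ring $R$, then $X$ is componentwise simply connected.
\end{theorem}

Each time an orbit of $2$-cells is to be attached, an order on $G$ provides such a decomposition with $T=G$. This is Proposition \ref{one_orbit}, and Theorem \ref{main} follows from it by induction on the columns of the matrix.

Several ingredients come from earlier work. The induction on columns and the final adjustment of the attaching maps follow the proofs of \cite[Theorems 6.1 and 6.5]{Li24}. The homology computation in Proposition \ref{one_orbit} is a variant of \cite[Lemma 6.4]{Li24}, which treats the support of a generating cycle. The use of an order to single out two extreme edges of a relator is familiar from the bi-slim structures of Helfer--Wise \cite{HW16} and the stackings of Louder--Wilton \cite{LW17}; see \cite{GMW26} for recent applications of stackings to one-relator products. Our decomposition is also analogous to that of an infinite cyclic cover in Magnus' method \cite{Ma30}. What we add is Theorem \ref{line}, together with the observation that the support of a generating cycle can be enlarged, without creating homology, until its translates form a line decomposition.

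At no extra cost, the argument works over any domain and relative to a subcomplex, see Theorem \ref{relative}. This should be compared with the technical result \cite[Theorem 6.1]{Li24}, where orderability is weakened to a condition on the group ring, but where simple connectivity requires the quotient of the subcomplex to have locally indicable fundamental groups. Our version needs the order and does not need local indicability. We also recover the implication of \cite[Theorem 1.3]{Li24} that produces reducible complexes, see Corollary \ref{reducible}.

\subsection{Relation lifting and relation gaps}

If $G=F/N$ with $F$ free, conjugation makes $N_{\ab}=N/[N,N]$ into a $\Z G$-module, the \emph{relation module}. The relation lifting problem asks whether given generators of this module are images of normal generators of $N$. For a single generator we obtain \cite[Corollary 1.7]{Li24}.

\begin{corollary}[Linton]
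\label{cyclic}
Let $F$ be free and let $G=F/N$ be right orderable. Every element that generates the $\Z G$-module $N_{\ab}$ is the image of an element that normally generates $N$ in $F$.
\end{corollary}

Harlander \cite{Ha93} had earlier shown that solvable groups with cyclic relation module are one-relator groups. Some hypothesis on $G$ is needed: Bartholdi--Bridson--Mikhailov--Nicholson \cite{BBMN26} recently settled the relation gap problem by exhibiting finitely presented groups, with torsion, that have cyclic relation module and are not one-relator groups. In Section \ref{sec:modules} we prove Corollary \ref{cyclic} over any domain, along with its analogue for quotients of free products.

\section{Preliminaries}

\subsection{Group rings of ordered groups}

All rings have $1\neq0$ and all modules are left modules. A \emph{domain} is a ring without zero divisors. Only $R=\Z$ is needed for Theorem \ref{main}. The set of group elements with non-zero coefficient in $r\in RG$ is written $\supp(r)$.

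Inversion turns a right invariant total order on a group into a left invariant one. Since our groups act on the left, we always equip a right orderable group with a \emph{left} invariant total order. The next lemma is standard, compare \cite[Lemma 13.1.7]{Pa77}.

\begin{lemma}
\label{extreme}
Let $R$ be a domain, let $G$ be right orderable and let $r,m\in RG$ be non-zero. Put $S=\supp(m)$ and
\[
a=\min (S^{-1}),\qquad b=\max (S^{-1}),\qquad g=\min\supp(r),\qquad h=\max\supp(r).
\]
Then $ha^{-1}$ and $gb^{-1}$ lie in $\supp(rm)$. In particular, $RG$ is a domain.
\end{lemma}

\begin{proof}
If $ha^{-1}=ks$ with $k\in\supp(r)$ and $s\in S$, then $k=ha^{-1}s^{-1}\geqslant ha^{-1}a=h$, so $k=h$ and $s=a^{-1}$. The coefficient of $ha^{-1}$ in $rm$ is therefore a product of two non-zero elements of $R$. For $gb^{-1}$, reverse the order.
\end{proof}

\subsection{Attaching edges}

A \emph{$G$-complex} will mean a CW-complex of dimension at most two on which $G$ acts by freely permuting the cells, which we orient invariantly. To \emph{attach an orbit of $2$-cells along} a loop $\lambda$ is to attach, for each $g\in G$, one $2$-cell along $g\lambda$. Paths and loops are edge paths, possibly constant. We write $[p]$ for the cellular $1$-chain of a path $p$ and, if $p$ is a loop, also for its homology class.

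\begin{lemma}
\label{edges}
Let $R$ be a ring, let $W$ be a componentwise simply connected $2$-complex and let $Y$ be obtained by attaching a set $\mathcal E$ of edges to the vertices of $W$.
\begin{enumerate}
\item Each component of $Y$ has free fundamental group. Free bases for these groups together represent an $R$-basis of $H_1(Y,R)$.
\item Taking the coefficients of the edges in $\mathcal E$ embeds $H_1(Y,R)$ in the free module $R\mathcal E$. If $W\subset Y'\subset Y$ is a subcomplex, this identifies $H_1(Y',R)$ with the set of elements of $H_1(Y,R)$ supported on edges of $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Collapsing each component of $W$ to a point turns $Y$ into a graph and, by van Kampen's theorem, does not change the fundamental groups. This gives (1). The embedding in (2) comes from the exact sequence
\[
0=H_1(W,R)\longrightarrow H_1(Y,R)\longrightarrow H_1((Y,W),R)=R\mathcal E,
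\]
and likewise for $Y'$. A cycle of $Y$ whose coefficients vanish outside $Y'$ is a cycle of $Y'$, which gives the last claim.
\end{proof}

We make the identifications in (2) without further comment.

\section{Line decompositions and simple connectivity}

In this section we prove Theorem \ref{line}. When $T$ is finite, van Kampen's theorem shows that the fundamental groups of the components of $X$ are free, and the result follows. In general this only exhibits them as direct limits of free groups, and such a limit can be perfect without being trivial. We therefore argue directly with a minimal loop.

\begin{proof}[Proof of Theorem \ref{line}]
All chains have coefficients in $R$. Adding isolated vertices to the subcomplexes $X_t$ preserves the hypotheses, so we may assume that each $X_t$ contains every vertex of $X$. For $I\subset T$, put $X_I=\bigcup_{t\in I}X_t$.

Every loop $\gamma$ in $X$ is a concatenation $p_1\cdots p_n$ of paths, which we call \emph{pieces}, with each $p_i$ lying in some $X_{t_i}$. Since $H_1(X,R)=0$, there is a finite set $I\subset T$ containing $t_1,\ldots,t_n$ such that $[\gamma]$ is a boundary in $X_I$. Suppose that some loop is \emph{essential}, that is, not nullhomotopic in $X$. Among all essential loops and all such data, make a choice with $n$ minimal and, subject to this, with $|I|$ minimal.

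No $X_t$ contains an essential loop, so $|I|\geqslant2$. Let $t=\max I$, let $J=I-\{t\}$ and let $s=\max J$. By the definition of a line decomposition,
\begin{equation}
\label{intersection}
X_J\cap X_t=X_s\cap X_t.
\end{equation}
Call $p_i$ a \emph{top piece} if $t_i=t$.

\smallskip
\noindent\emph{Step 1: each component of $X_t$ contains at most one top piece.}
Otherwise, after a cyclic permutation, $\gamma=p\alpha p'\beta$, where $p$ and $p'$ are top pieces in the same component of $X_t$ and $\alpha,\beta$ are possibly empty concatenations of pieces. Let $q$ be a path in $X_t$ from the start of $p$ to the start of $p'$. Counting each bracket as one piece, the loops
\[
(q^{-1}p)\,\alpha\qquad\text{and}\qquad(qp')\,\beta
\]
have fewer than $n$ pieces, so both are nullhomotopic in $X$. Then so is $\gamma$, a contradiction.

\smallskip
\noindent\emph{Step 2: the top pieces can be moved into $X_s$.}
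Write $[\gamma]=c+d$, where $c$ is the sum of the chains of the top pieces and $d$ is the sum of the chains of the other pieces. By the choice of $I$, we have $c+d=\partial x+\partial y$ for some $2$-chains $x$ in $X_t$ and $y$ in $X_J$. By \eqref{intersection}, the chain
\[
\sigma=c-\partial x=\partial y-d
\]
is supported in $X_s\cap X_t$. Let $p$ be a top piece, running from $v$ to $v'$ in a component $K$ of $X_t$. By Step 1, the part of $\sigma$ lying in $K$ differs from $[p]$ by a boundary. It is thus a chain in $X_s\cap X_t$ with boundary $v'-v$, and so there is a path $\bar p$ from $v$ to $v'$ in $X_s\cap X_t$. As $K$ is simply connected, $\bar p$ is homotopic to $p$ relative to its endpoints.

\smallskip
Replace each top piece $p$ by $\bar p$, and give it the index $s$. The result is an essential loop $\bar\gamma$ with $n$ pieces, all of whose indices lie in $J$. If $\bar c$ is the sum of the chains $[\bar p]$, then
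\[
[\bar\gamma]=\bar c+d=(\bar c-\sigma)+\partial y.
\]
Here $\bar c-\sigma$ is a cycle in $X_s$, and hence a boundary in $X_s$. So $[\bar\gamma]$ is a boundary in $X_J$, contradicting the minimality of $|I|$.
\end{proof}

\section{Admissibility}

Throughout this section, $G$ is a right orderable group and $R$ is a domain.

\subsection{Lifting cycles over a domain}

We begin with a single orbit of edges and a single generating cycle.

\begin{proposition}
\label{one_orbit}
Let $W$ be a componentwise simply connected $G$-complex and let $Y=W\cup Ge$ be obtained by attaching one orbit of edges. Suppose that the $RG$-module $H_1(Y,R)$ is generated by an element $z\neq0$. Then there are a loop $\lambda$ in $Y$ and a unit $u\in R$ such that $z=u[\lambda]$ and such that attaching an orbit of $2$-cells to $Y$ along $\lambda$ gives a componentwise simply connected complex.
\end{proposition}

\begin{proof}
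By Lemma \ref{edges}, we may write $z=me$ with $0\neq m\in RG$. Put $S=\supp(m)$, $a=\min(S^{-1})$ and $b=\max(S^{-1})$. For $x,t\in G$, the edge $xe$ occurs in $tz$ exactly when $t\in xS^{-1}$, so it occurs first for $t=xa$ and last for $t=xb$. We keep the edge for all $t$ in between, by setting
\[
Y_t=W\cup\{xe\mid xa\leqslant t\leqslant xb\}\qquad(t\in G).
\]
Then $(Y_t)_{t\in G}$ is a line decomposition of $Y$. Moreover, $Y_t=tY_1$ by left invariance, and $z\in H_1(Y_1,R)$.

We claim that $H_1(Y_1,R)=Rz$. Any non-zero element of $H_1(Y_1,R)$ has the form $rz=rme$ with $0\neq r\in RG$. Let $g$ and $h$ be the least and greatest elements of $\supp(r)$. By Lemma \ref{extreme}, the edges $ha^{-1}e$ and $gb^{-1}e$ occur in $rz$, so they lie in $Y_1$. For the first edge this implies $h\leqslant1$, and for the second it implies $1\leqslant g$. Hence $\supp(r)=\{1\}$, proving the claim.

Choose free bases for the fundamental groups of the components of $Y_1$. By Lemma \ref{edges}, together they represent an $R$-basis of $Rz\neq 0$. Let $\lambda$ be one of these loops, let $u$ be the coefficient of $[\lambda]$ in $z$ and write $[\lambda]=vz$ with $v\in R$. Then $vu=1$ and $v$ annihilates every other coefficient of $z$. Since $R$ is a domain, $u$ is a unit and $z=u[\lambda]$. In particular, the basis has no other element. So $\lambda$ generates the fundamental group of its component of $Y_1$, and all other components of $Y_1$ are simply connected.

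Let $X$ be obtained from $Y$ by attaching a $2$-cell $D_t$ along $t\lambda$ for each $t\in G$. The subcomplexes $X_t=Y_t\cup D_t$ form a line decomposition of $X$, and they are componentwise simply connected by the previous paragraph. Finally,
\[
H_1(X,R)=H_1(Y,R)/RG[\lambda]=0,
\]
so Theorem \ref{line} applies.
\end{proof}

We now iterate, one column at a time.

\begin{theorem}
\label{relative}
Let $W$ be a componentwise simply connected $G$-complex and let $Y=W\cup Ge_1\cup Ge_2\cup\cdots$ be obtained by attaching a finite or infinite sequence of orbits of edges. Suppose that the $RG$-module $H_1(Y,R)$ is generated by elements $z_i=\sum_jm_{ij}e_j$, where $(m_{ij})$ is lower trapezoidal. Then there are loops $\lambda_i$ in $Y$ and units $u_i\in R$ with the following properties:
\begin{enumerate}
\item In $H_1(Y,R)$ we have $z_i-u_i[\lambda_i]\in\sum_{k<i}RG\,z_k$ for each $i$.
\item The complex $X$ obtained from $Y$ by attaching an orbit of $2$-cells along each $\lambda_i$ is componentwise simply connected.
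\end{enumerate}
\end{theorem}

\begin{proof}
Put $Y(j)=W\cup Ge_1\cup\cdots\cup Ge_j$. If $r_1,\ldots,r_l\in RG$ and $r_l\neq0$, then the $e_{j_l}$-coordinate of $\sum_{i\leqslant l}r_iz_i$ is $r_lm_{lj_l}$, which is non-zero by Lemma \ref{extreme}. Thus the $z_i$ are linearly independent over $RG$ and
\begin{equation}
\label{filtration}
H_1(Y(j),R)=\sum_{i\,:\,j_i\leqslant j}RG\,z_i.
\end{equation}

We choose the $\lambda_i$ inductively so that the complex $W_j$, obtained from $Y(j)$ by attaching orbits of $2$-cells along the $\lambda_i$ with $j_i\leqslant j$, is componentwise simply connected. Start with $W_0=W$. Given $W_{j-1}$, let $Y'=W_{j-1}\cup Ge_j$. This complex is $Y(j)$ with some $2$-cells attached, so by \eqref{filtration} the module $H_1(Y',R)\subset RG\,e_j$ is generated by the elements $m_{ij}e_j$ with $j_i\leqslant j$. Those with $j_i<j$ are zero.

If $j$ is none of the $j_i$, then $H_1(Y',R)=0$, and $W_j=Y'$ is componentwise simply connected by Lemma \ref{edges}(1). If $j=j_i$, then $H_1(Y',R)$ is generated by $m_{ij}e_j\neq0$. Proposition \ref{one_orbit} gives a loop $\lambda_i$ in $Y(j)$ and a unit $u_i$ such that $W_j$ is componentwise simply connected and such that $z_i-u_i[\lambda_i]\in H_1(Y(j),R)$ has zero $e_j$-coordinate. This element therefore lies in $H_1(Y(j-1),R)$, and (1) follows from \eqref{filtration}.

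Every loop in $X=\bigcup_jW_j$ lies in some $W_j$, which proves (2).
\end{proof}

\subsection{Realisation over the integers}

It remains to adjust the loops so that they represent the given cycles exactly.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A_*$ be the given complex, with $B_1=\{e_1,e_2,\ldots\}$ and $B_2=\{c_1,c_2,\ldots\}$, and put $z_i=d_2(c_i)$. Write $d_1(e_j)=v_j'-v_j$ with $v_j,v_j'\in G\cdot B_0$. Let $Y$ be the graph with vertex set $W=G\cdot B_0$ and with an edge $ge_j$ from $gv_j$ to $gv_j'$ for each $g\in G$ and each $j$. Its cellular chain complex is $A_1\to A_0$. Since $A_*$ is algebraic, $Y$ is connected and $H_1(Y,\Z)=\ker(d_1)$ is generated by the $z_i$.

Theorem \ref{relative} gives loops $\lambda_i$ and a simply connected complex $X$. The units $u_i$ are $\pm1$, so after reversing some of the $\lambda_i$ we have, for each $i$, an equality of chains
\[
z_i=[\lambda_i]+\sum_{\nu=1}^{l}\epsilon_\nu\, g_\nu z_{k_\nu}
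\qquad\text{with }\epsilon_\nu=\pm1,\quad g_\nu\in G,\quad k_\nu<i.
\]
Define loops $\omega_i$ in $Y$ recursively by
\[
\omega_i=\lambda_i\cdot\prod_{\nu=1}^{l}q_\nu\,(g_\nu\omega_{k_\nu})^{\epsilon_\nu}\,q_\nu^{-1},
\]
where $q_\nu$ is any path from the basepoint of $\lambda_i$ to that of $g_\nu\omega_{k_\nu}$. By induction, $[\omega_i]=z_i$.

Let $Z$ be obtained from $Y$ by attaching an orbit of $2$-cells along each $\omega_i$. The cellular chain complex of $Z$ is $A_2\to A_1\to A_0$, with the chosen bases as orbit representatives of cells. The formula for $\omega_i$ shows that every translate of $\lambda_i$ is nullhomotopic in $Z$. Hence the surjection $\pi_1(Y)\to\pi_1(Z)$ factors through $\pi_1(X)=1$, and $Z$ is simply connected.
\end{proof}

\begin{remark}
The same proof works when the rows and columns are indexed by arbitrary well-ordered sets, taking unions at limit stages. One may also allow additional zero rows, which are realised by $2$-cells attached along constant loops.
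\end{remark}

A $2$-complex is \emph{reducible} \cite{Ho82,Li24} if it can be built from its vertices in a finite or infinite sequence of steps, each of which adds one edge and then at most one $2$-cell. The attaching map of this $2$-cell must not be freely homotopic into the previous stage within the union of that stage and the new edge.

\begin{corollary}
\label{reducible}
Let $K$ be a connected CW-complex with right orderable fundamental group $G$. Suppose that $C_*(\widetilde K)$ is chain homotopy equivalent to an algebraic $\Z G$-complex $A_2\to A_1\to A_0$ in which $d_2$ has a lower trapezoidal matrix. Then $K$ is homotopy equivalent to a reducible $2$-complex, which is finite if the $A_n$ are finitely generated.
\end{corollary}

\begin{proof}
Let $X=\bigcup_jW_j$ be the simply connected complex used in the proof of Theorem \ref{main}. Both $d_2$ and the second boundary map of $X$ have lower trapezoidal matrices, so both are injective. Hence $\widetilde K$ and $X$ are simply connected and acyclic, and so contractible. It follows that $K\simeq G\backslash X$. Filter $G\backslash X$ by the subcomplexes $G\backslash W_j$. For $j=j_i$, the loop $\lambda_i$ is non-zero in the homology of $W_{j-1}\cup Ge_j$, so within this complex it is not freely homotopic into $W_{j-1}$. Since homotopies lift, the same holds in the quotient.
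\end{proof}

\section{Applications to relation modules}
\label{sec:modules}

For cyclic relation modules, one application of Proposition \ref{one_orbit} suffices. Case (1) below is due to Linton \cite[Section 7]{Li24}. Case (2) appears in \cite[Theorem 7.1]{Li24} under the further assumption that $A$ and $B$ are locally indicable.

\begin{theorem}
\label{modules}
Let $R$ be a domain and let $G=F/N$ be right orderable, where either
\begin{enumerate}
\item $F$ is a free group, or
\item $F=A*B$ and $N\cap A=N\cap B=1$.
\end{enumerate}
If $z$ generates the $RG$-module $R\otimes_{\Z}N_{\ab}$, then there are an element $w\in N$ and a unit $u\in R$ with $N=\normal{w}$ and $z=u\otimes w[N,N]$.
\end{theorem}

\begin{proof}
Realise $F$ as the fundamental group of a wedge of circles in case (1), and of presentation complexes for $A$ and $B$ joined by an edge in case (2). Let $Y$ be the cover corresponding to $N$. It is a $G$-complex with $H_1(Y,R)=R\otimes_{\Z}N_{\ab}$. In case (2), let $W\subset Y$ be the preimage of the two presentation complexes; it is componentwise simply connected because $N\cap A=N\cap B=1$. In both cases $N$ is free by Lemma \ref{edges}, so if $z=0$, then $N=1$ and we take $w=1$.

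Suppose that $z\neq0$. In case (1), choose an orbit of edges $Ge$ in which $z$ has a non-zero coordinate $m$, and let $W$ be the graph obtained by deleting these edges. Every non-zero cycle $rz$ has $e$-coordinate $rm\neq0$, so $W$ is a forest.

In either case, Proposition \ref{one_orbit} now gives a loop $\lambda$ with $z=u[\lambda]$. Joining $\lambda$ to the basepoint by a path gives an element $w\in N$. The complex obtained by attaching an orbit of $2$-cells along $\lambda$ has fundamental group $N/\normal{w}$, and it is simply connected.
\end{proof}

Taking $R=\Z$, and replacing $w$ by $w^{-1}$ if $u=-1$, proves Corollary \ref{cyclic}.

\begin{thebibliography}{BBMN26}

\bibitem[BBMN26]{BBMN26}
L.~Bartholdi, M.~R. Bridson, R.~Mikhailov and J.~Nicholson, \emph{Two-generator presentations with a relation gap}, arXiv:2610.23637 (2026).

\bibitem[BB97]{BB97}
M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

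\bibitem[Dun72]{Du72}
M.~J. Dunwoody, \emph{Relation modules}, Bull. London Math. Soc. \textbf{4} (1972), 151--155.

\bibitem[GMW26]{GMW26}
A.~Gonz\'alez, T.~Mittal and A.~Wood, \emph{One-relator products of left-orderable groups}, arXiv:2611.33084 (2026).

\bibitem[Har93]{Ha93}
J.~Harlander, \emph{Solvable groups with cyclic relation module}, J. Pure Appl. Algebra \textbf{90} (1993), 189--198.

\bibitem[HW16]{HW16}
J.~Helfer and D.~T. Wise, \emph{Counting cycles in labeled graphs: the nonpositive immersion property for one-relator groups}, Int. Math. Res. Not. IMRN (2016), no.~9, 2813--2827.

\bibitem[How81]{Ho81}
J.~Howie, \emph{On pairs of $2$-complexes and systems of equations over groups}, J. Reine Angew. Math. \textbf{324} (1981), 165--174.

\bibitem[How82]{Ho82}
J.~Howie, \emph{On locally indicable groups}, Math. Z. \textbf{180} (1982), 445--461.

\bibitem[Lin24]{Li24}
M.~Linton, \emph{Lifting relations in right orderable groups}, arXiv:2412.17057 (2024).

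\bibitem[LW17]{LW17}
L.~Louder and H.~Wilton, \emph{Stackings and the $W$-cycles conjecture}, Canad. Math. Bull. \textbf{60} (2017), 604--612.

\bibitem[Mag30]{Ma30}
W.~Magnus, \emph{\"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz)}, J. Reine Angew. Math. \textbf{163} (1930), 141--165.

\bibitem[NSS25]{NSS25}
T.~Nguyen, A.~Scott and P.~Seymour, \emph{Line-width and path-width}, arXiv:2509.16786 (2025).

\bibitem[Pas77]{Pa77}
D.~S. Passman, \emph{The algebraic structure of group rings}, Wiley-Interscience, New York, 1977.

\bibitem[Wal66]{Wa66}
C.~T.~C. Wall, \emph{Finiteness conditions for CW complexes. II}, Proc. Roy. Soc. London Ser. A \textbf{295} (1966), 129--139.

\end{thebibliography}

\end{document}
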